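\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathbf H}
\newcommand{\Zl}{\mathbf Z_{(2)}}
\newcommand{\Rt}{\tilde{\mathbf R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\pin}{\operatorname{Pin}(2)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}

\title[Odd actions beyond the 10/8 bound]{Odd $\Z/2^p$ actions on spin 4-manifolds beyond the 10/8 bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth spin 4-manifold of signature $-16k$. Bryan showed that a non-degenerate $\Z/2^p$ action of odd type forces $b_2^+(X)\geq 2k+1+p$. We replace $1+p$ by $2p$, deducing this from an inequality that needs no non-degeneracy hypothesis. For an odd involution whose quotient has $b_2^+\leq 2$ we improve the leading term. The lower bound becomes $4k-O(\log k)$ if the quotient has $b_2^+=1$, and $2^{r+2}-4r-5$ if it has $b_2^+=2$ and $k>2^r$. Up to logarithmic terms the first bound is sharp for all $k$ and the second for $k=2^r+1$. As an application, the constant $5/16$ in Bryan's genus bound for $\CP^2\#\CP^2$ rises to $3/8$ along an infinite sequence of classes.
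\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a smooth, closed, connected spin 4-manifold with $b_1(X)=0$ and $\sigma(X)\leq0$. We put $k=-\sigma(X)/16$ and $m=b_2^+(X)$. Furuta's 10/8 theorem \cite{Fu} says that
\begin{equation}\label{eq:furuta}
m\geq 2k+1\qquad\text{if }k>0,
\end{equation}
and the 11/8 conjecture predicts $m\geq 3k$. For $k\geq2$, Hopkins, Lin, Shi and Xu \cite{HLSX} raised the constant in \eqref{eq:furuta} to $2$, $3$ or $4$, according to $k$ modulo $8$. They also showed that no more can be deduced from the existence of Furuta's $\pin$-equivariant map.

More can be said when $X$ has symmetry. Let $\tau$ generate a smooth $\Z/2^p$ action preserving the orientation and the spin structure. The action has \emph{odd type} if a lift of $\tau$ to the spin bundle has order $2^{p+1}$. This holds, for instance, if the involution $\tau^{2^{p-1}}$ fixes a surface \cite{AB}. Let $m_i$ denote $b_2^+$ of the quotient of $X$ by the subgroup of order $2^i$.

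\begin{thm}[Bryan {\cite[Theorem 1.2]{Br}}]\label{thm:bryan}
Suppose that the action has odd type and that
\begin{equation}\label{eq:nondeg}
m\neq 2k+m_1,\qquad m_1>m_2>\dots>m_p>0.
\end{equation}
Then $m\geq 2k+1+p$.
\end{thm}

Related inequalities are due to Fang \cite{Fa} and Kim \cite{Ki}. Montague \cite{Mo} extended Theorem \ref{thm:bryan} to manifolds with boundary. For $p=1$, Montague also improved the bound to $2k+3$ or $2k+4$ under parity conditions \cite[Corollary 1.14]{Mo}. Kato \cite{Ka} proved that $m-m_1\geq k$.

Our first result doubles the contribution of $p$ and has no non-degeneracy hypothesis. Let $\epsilon\in\{0,1,2\}$ count the odd numbers among $m_p$ and $m_{p-1}-m_p$.

\begin{thm}\label{thm:A}
For every $\Z/2^p$ action of odd type with $p\geq2$,
\[
m\ \geq\ 2k+\min\{m_1,\ 2p+2-\epsilon\}.
\]
\end{thm}

\begin{cor}\label{cor:A}
Under the hypotheses of Theorem \ref{thm:bryan},
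\[
m\geq 2k+2p.
\]
If $p\geq 2$, then in fact $m\geq 2k+2p+2-\epsilon$.
\end{cor}

Connected sums of $K3$ surfaces give equality for $p=1$ and $p=2$. For every $p\geq2$ there is an equivariant map of the kind produced by Seiberg--Witten theory that satisfies \eqref{eq:nondeg} and has $m=2k+2p$. See Section \ref{subsec:sharp}.

Theorem \ref{thm:A} says least when $m_1$ is small. If $m_1=0$ then $k=0$, by \cite[Theorem 1.5]{Br}. Our second result, applied to $\tau^{2^{p-1}}$, treats $m_1=1$ and $m_1=2$. In these cases it is the term $2k$ that can be improved. Write $s(j)$ for the number of ones in the binary expansion of $j$.

\begin{thm}\label{thm:B}
Let $\iota$ be a smooth spin involution of $X$ of odd type, and suppose $k>0$.
\begin{enumerate}
\item If $b_2^+(X/\iota)=1$, then
\[
m\geq 4k-2-2s(k-1).
\]
\item If $b_2^+(X/\iota)=2$ and $r\geq1$ is an integer with $2^r<k$, then
\[
m\geq 2^{r+2}-4r-5.
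\]
\end{enumerate}
\end{thm}

For every $k$ an elliptic surface gives an example of (1) with $m=4k-1$. For $k=2^r+1$ a sum of two elliptic surfaces gives an example of (2) with $m=2^{r+2}+2$. Part (1) implies the 11/8 inequality for these manifolds when $k\geq5$. Part (2) is stronger than all the bounds quoted above whenever $2^r<k\leq 2^{r+1}-2r-5$, hence for a set of $k$ of density one. When $3k<2^{r+2}-4r-5$ it is stronger than the 11/8 conjecture.

The case $b_2^+=2$ is the first in which wall crossing gives no adjunction inequality for a single surface; compare \cite{St}. The basic example is $\CP^2\#\CP^2$. Its known genus bounds come from the 10/8 theorem and its variants, and have leading term at most $\frac5{16}[\Sigma]^2$; see \cite[Theorem 1.6]{Br} and \cite{MMRS}. Passing to a double branched cover, we obtain the following.

\begin{thm}\label{thm:genus}
Let $M$ be a smooth, closed, oriented, simply connected 4-manifold with $b_2^+(M)=2$. Let $\Sigma\subset M$ be a smoothly embedded connected oriented surface of genus $g$ with $[\Sigma]=2c$, where $c$ is characteristic. If $r\geq1$ is an integer with $c^2-\sigma(M)>2^{r+3}$, then
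\[
g\geq c^2+2^{r+2}-4r-9.
\]
\end{thm}

\begin{cor}\label{cor:genus}
The minimal genus function of $\CP^2\#\CP^2$ satisfies
\[
\limsup_{a^2\to\infty}\frac{g_{\min}(a)}{a^2}\geq\frac38 .
\]
\end{cor}

Section \ref{sec:SW} recalls the equivariant map given by the Seiberg--Witten equations, which is our only analytic input. Section \ref{sec:K} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:app} contains the genus bounds, the examples, and the cases left open.

The proof of Theorem \ref{thm:A} follows Bryan in applying tom Dieck's character formula to a $K$-theoretic degree. As in \cite{FK,Mo}, we avoid complexifying the map. The new step is a 2-adic expansion of the degree at a pole. For Theorem \ref{thm:B} we study instead a stable cohomotopy Euler class on the complement of the fixed set of $\iota$ in a projective space. Part (1) is then close to the non-embedding argument of Atiyah and Hirzebruch \cite{AH}. Part (2) uses Adams' integrality theorem \cite{Ad1}, together with Adams operations in the spirit of \cite{Ad2}.

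\section{Seiberg--Witten theory}\label{sec:SW}

Put $N=2^p$ and $\Gamma=\langle\tau\rangle$, and let $\hat\tau$ be a lift of $\tau$, of order $2N$. Write $\pin=S^1\cup S^1J\subset\HH$. The symmetry group of the equations is
\[
G=(\pin\times\langle\hat\tau\rangle)/\langle(-1,\hat\tau^N)\rangle .
\]
We have $G/S^1=C\times\Gamma$, where $C\cong\Z/2$ is generated by the image of $J$. Let $\Rt$ be the sign representation of $C$. For odd $a>0$, let $\HH_a$ be $\HH$ with $\pin$ acting by left multiplication and $\hat\tau$ by right multiplication by $e^{\pi ia/N}$. Any quaternionic vector space with a quaternion-linear action of $\hat\tau$ satisfying $\hat\tau^N=-1$ is a sum of such representations. Let $T=H^2_+(X;\R)$, a real representation of $\Gamma$, and put $\tilde T=T\otimes\Rt$.

We write $S^U$ for the one-point compactification of a representation $U$, and $a_U\colon S^0\to S^U$ for the inclusion. Finite dimensional approximation gives the following; see \cite{Fu,BF}, and \cite{Br,Sz} for the equivariant version.

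\begin{thm}\label{thm:map}
There is a based $G$-map
\[
f\colon S^{V_0\oplus V_1}\longrightarrow S^{V_0\oplus\tilde T\oplus W_1}
\]
with these properties. The circle $S^1$ acts trivially on $V_0$. The spaces $V_1$ and $W_1$ are sums of representations $\HH_a$, and $\dim_\HH V_1-\dim_\HH W_1=k$. The restriction of $f$ to $S^{V_0}$ is the inclusion.
\end{thm}

Now let $p=1$ and $\tau=\iota$. All the $\HH_a$ are then isomorphic, so $V_1=W_1\oplus\HH_1^k$. Put $A=C\times\Gamma$ and $b=b_2^+(X/\iota)$. Let $\Omega$ be the real line on which both $J$ and $\iota$ act by $-1$. Then
\[
\tilde T=b\Rt\oplus(m-b)\Omega .
\]
The group $A$ acts on $P=S(\HH_1^k)/S^1=\mathbf P(\C^k\oplus\C^k)$ by
\[
\iota[z,z']=[z,-z'],\qquad J[z,z']=[-\bar z',\bar z].
\]
We denote stable equivariant homotopy classes by $\{-,-\}^A$.

\begin{lem}\label{lem:euler}
If $k>0$ and $0<b<m$, then the composite $P_+\to S^0\xrightarrow{a_{\tilde T}}S^{\tilde T}$ is zero in $\{P_+,S^{\tilde T}\}^A$.
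\end{lem}

\begin{proof}
Put $U=V_0\oplus W_1$. We first show that $f|_{S^U}$ is $G$-homotopic to the inclusion $S^U\to S^{U\oplus\tilde T}$. The two maps agree on $S^{V_0}$. An isotropy group $H$ of a point outside $S^{V_0}$ meets $S^1$ trivially. Every element of $S^1J$ has square $-1$, so the image of $H$ in $A$ is $1$, $\langle\iota\rangle$ or $\langle J\iota\rangle$. In each case $\tilde T^H\neq0$. A cell $G/H\times D^j$ of $S^U$ has $j\leq\dim U^H$. The obstruction to extending a homotopy over it therefore lies in $\pi_j(S^{U^H\oplus\tilde T^H})=0$.

The composite $S(\HH_1^k)_+\to S^0\to S^{\HH_1^k}$ is null. Smash it with $S^U$ and compose with $f$. This shows that $S(\HH_1^k)_+\to S^0\to S^{\tilde T}$ is stably null. The circle acts freely on $S(\HH_1^k)$ and trivially on $\tilde T$, so $\{S(\HH_1^k)_+,S^{\tilde T}\}^G\cong\{P_+,S^{\tilde T}\}^A$ by \cite[II.8]{LMS}.
\end{proof}

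\section{Equivariant $K$-theory}\label{sec:K}

\subsection{The character formula}

Let $V$ and $W$ be complex representations of $G$. A based $G$-map $f\colon S^V\to S^W$ pulls the Bott class of $W$ back to $\alpha$ times that of $V$, for a unique $\alpha\in R(G)$. For $\gamma\in G$, let $V_\gamma^\perp$ and $W_\gamma^\perp$ be the complements of the fixed subspaces. The formula of tom Dieck (\cite{tD}; see \cite[Theorem 3.3]{Br}) is
\begin{equation}\label{eq:char}
\tr_\gamma\alpha=d(f^\gamma)\,\frac{\det(1-\gamma\,|\,W_\gamma^\perp)}{\det(1-\gamma\,|\,V_\gamma^\perp)} .
\end{equation}
Here $d(f^\gamma)$ is the degree of $f$ on the fixed spheres, and is zero if their dimensions differ.

Let $\zeta$ be the character of $\Gamma$ with $\zeta(\tau)=e^{2\pi i/N}$, and put $\tilde1=\Rt\otimes\C$. Let $G^0\subset G$ be the subgroup of index two generated by $S^1$ and $\hat\tau$. An irreducible representation of $G$ is either induced from $G^0$ or a character of $C\times\Gamma$. Hence the kernel of $R(G)\to R(G^0)$ consists of the elements $\beta(\zeta)(1-\tilde1)$ with $\beta\in\Z[z]$.

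\subsection{Proof of Theorem \ref{thm:A}}

Suppose that $m<2k+m_1$. Then $k>0$, and so $m_p>0$ by \cite[Theorem 1.5]{Br}.

The representation $T$ is a sum of $m_p$ trivial lines, $m_{p-1}-m_p$ sign lines, and rotation planes. After adding $\epsilon$ lines it underlies a complex representation $\bigoplus_i\zeta^{c_i}$ with $0\leq c_i<N$. Since $p\geq2$, the sign character $\zeta^{N/2}$ has even exponent. Thus $(m-m_1)/2$ of the $c_i$ are odd, and
\[
q=(m_1+\epsilon)/2
\]
of them are even. At least one is zero. By assumption,
\[
e=k-(m-m_1)/2
\]
is a positive integer. The inequality $m\geq2k+2p+2-\epsilon$ that we must prove is equivalent to
\begin{equation}\label{eq:goal}
q\geq p+1+e.
\end{equation}

Suspend $f$ by $V_0$ and compose with the inclusion given by the added lines. Right multiplication by $i$ makes each $\HH_a$ a complex representation of $G$. We thus have a map between spheres of complex representations. Let $\alpha$ be its degree.

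If $\phi\in S^1$ has infinite order, then $\phi\hat\tau^j$ fixes no non-zero vector of $V_1$ or $W_1$. It does fix one in $\tilde T$, because $m_p>0$. So its trace on $\alpha$ is zero. These elements are dense in $G^0$, and hence $\alpha=\beta(\zeta)(1-\tilde1)$ with $\beta\in\Z[z]$.

Next take $\gamma=J\hat\tau^j$ and put $\omega=e^{2\pi ij/N}$, so that $\tr_\gamma\alpha=2\beta(\omega)$. We have
\[
\det(1-\gamma\,|\,\HH_a)=1+\omega^a,\qquad \det(1-\gamma\,|\,\tilde1\zeta^c)=1+\omega^c .
\]
If $\omega=-1$, then $\gamma$ fixes one complex line in each $\HH_a$, and it fixes $\tilde1\zeta^c$ exactly when $c$ is odd. The fixed subspaces of source and target differ in complex dimension by $e\neq0$. Hence $\beta(-1)=0$, and we write $\beta=(1+z)\beta_1$ with $\beta_1\in\Z[z]$.

If $\omega\neq-1$, then $\gamma$ fixes no non-zero vector of any $\HH_a$, and \eqref{eq:char} gives
\begin{equation}\label{eq:trace}
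2\beta(\omega)\prod_{\HH_a\subset V_1}(1+\omega^a)=\prod_{\HH_a\subset W_1}(1+\omega^a)\prod_i(1+\omega^{c_i}).
\end{equation}
Indeed, either some $1+\omega^{c_i}$ vanishes and both sides are zero, or $f^\gamma$ is the identity.

Put $E(z)=\prod_{c_i\text{ even}}(1+z^{c_i})$. Cancelling powers of $1+\omega$ in \eqref{eq:trace}, we see that
\[
U_1(z)E(z)-2(1+z)^{e+1}U_2(z)\beta_1(z)
\]
vanishes at every $N$th root of unity other than $-1$. Here $U_1$ and $U_2$ are products of polynomials $(1+z^a)/(1+z)$ with $a$ odd. Some $c_i$ is zero, so $E$ is divisible by $2$. Therefore there is $Y\in\Z[z]$ with
\begin{equation}\label{eq:poly}
U_1(z)E(z)\equiv 2\,\frac{z^N-1}{z+1}\,Y(z)\pmod{(1+z)^{e+1}}.
\end{equation}

Substitute $z=-1+2u$, and let $\mathcal U$ be the multiplicative group $1+2\Zl[[u]]$. For odd $a$ we have $(1+z^a)/(1+z)\in\mathcal U$. For even $c$ we have $z^c\equiv1$ modulo $4$, so $1+z^c\in2\,\mathcal U$. It follows that $U_1E\in2^q\,\mathcal U$ and
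\[
\frac{z^N-1}{z+1}=(z-1)\prod_{i=1}^{p-1}(1+z^{2^i})\in 2^p(1-u)\,\mathcal U .
\]
By \eqref{eq:poly}, the polynomial $Y(-1+2u)$ agrees modulo $u^{e+1}$ with an element of $2^{q-p-1}(1-u)^{-1}\mathcal U$. Every coefficient of such an element has 2-adic valuation exactly $q-p-1$. On the other hand $Y$ has integer coefficients, so the coefficient of $u^e$ in $Y(-1+2u)$ is divisible by $2^e$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Corollary \ref{cor:A}}

The case $p=1$ is Theorem \ref{thm:bryan}, so let $p\geq2$. If $m<2k+m_1$, apply Theorem \ref{thm:A}. Otherwise $m\geq2k+m_1+2$, by \eqref{eq:nondeg} and because $m-m_1$ is even. The differences $m_i-m_{i+1}$ for $1\leq i\leq p-2$ are positive and even. The numbers $m_p$ and $m_{p-1}-m_p$ are positive, so their sum is at least $4-\epsilon$. Hence $m_1\geq2p-\epsilon$. \qed

\subsection{The complement of the fixed set}\label{subsec:Q}

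We turn to Theorem \ref{thm:B}, using the notation of Lemma \ref{lem:euler} with $b\in\{1,2\}$. From now on $K$-theory is localized at $2$. Define
\[
R_k=\Zl[x]/\big((1-x)^k,(1+x)^k\big).
\]
The topology is contained in the following proposition, which is proved in this subsection and the next.

\begin{prop}\label{prop:key}
Let $n$ be an integer with $2n\geq m-b$.
\begin{enumerate}
\item If $b=1$, then $2^n=0$ in $R_k$.
\item If $b=2$, then there is a polynomial $h$ in the ideal $(2,1-x)^n$ of $\Zl[x]$ such that
\[
h(x)+h(-x)=2^n\quad\text{and}\quad h(x^3)=h(x)\qquad\text{in }R_k.
\]
\end{enumerate}
\end{prop}

By \eqref{eq:furuta} we have $m-b\geq2k-1$. So $n\geq k$, and Lemma \ref{lem:euler} applies. Its conclusion persists when $\tilde T$ is enlarged to $b\Rt\oplus\Xi$, where $\Xi=2n\Omega$. We regard $\Xi$ as a complex representation of $A$. Its restriction to $\Gamma$ is $n\zeta$.

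The fixed set $P^\iota$ is $B\sqcup B'$, two copies of $\CP^{k-1}$ exchanged by $J$. Let
\[
Q=\{[z,z']\in P: |z|=|z'|\}.
\]
The group $\Gamma$ acts freely on $Q$, and $P$ is the double mapping cylinder of the projections $B\leftarrow Q\to B'$. Let $x\in K_\Gamma(Q)$ be the pullback of the tautological bundle of $B$ with the trivial $\Gamma$ action. The corresponding pullback from $B'$ is $\zeta x$, because the isomorphism $z\mapsto z'$ between the two lines changes sign under $\iota$. Since $J$ is antilinear, $J^*x=(\zeta x)^{-1}$.

\begin{lem}\label{lem:KQ}
We have
\[
K_\Gamma(Q)=\Zl[x,\zeta]/\big(\zeta^2-1,\,(1-x)^k,\,(1-\zeta x)^k\big).
\]
An element that vanishes on the $(2n-1)$-skeleton of $Q/\Gamma$ lies in $(1-\zeta,1-x)^n$.
\end{lem}

\begin{proof}
The map $Q\to B$ is the sphere bundle of $k$ copies of $\zeta x^{-1}$, so the Gysin sequence gives the first statement. The integral cohomology of $B\times\mathbf{RP}^\infty$ lies in even degrees. The cohomology Gysin sequence therefore shows that $H^{\mathrm{even}}(Q/\Gamma;\Z)$ is generated as a ring by $c_1(x)$ and $c_1(\zeta)$. In the Atiyah--Hirzebruch spectral sequence, the quotient in filtration $2j$ is thus spanned by the monomials of degree $j$ in $1-x$ and $1-\zeta$. The quotients in odd filtration vanish. The second statement follows by descending induction on the filtration.
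\end{proof}

Setting $\zeta=-1$ defines a ring homomorphism $K_\Gamma(Q)\to R_k$. Under it $J^*$ becomes $x\mapsto-x^{-1}$, and for odd $\ell$ the Adams operation $\psi^\ell$ becomes $x\mapsto x^\ell$.

Using the function $\log(|z|/|z'|)$, we identify $P\setminus P^\iota$ with $Q\times\Rt$. This gives a cofibre sequence of $A$-spaces
\[
P^\iota_+\longrightarrow P_+\xrightarrow{\ \kappa\ }Q_+\wedge S^{\Rt}\xrightarrow{\ \partial\ }\Sigma P^\iota_+ .
\]
We regard $C$-spectra as $A$-spectra through $A\to C$. Put
\[
D=\Sigma^{-\Rt}\Sigma P^\iota_+\simeq C_+\wedge B_+,\qquad \pi=\Sigma^{-\Rt}\partial\colon Q_+\to D.
\]
As a $\Gamma$-map to $B_+\vee B'_+$, the map $\pi$ has the two projections as its components, up to sign. Let $\varepsilon\colon Q_+\to S^0$ be the collapse map.

\begin{lem}\label{lem:theta}
There is a stable $C$-map $\Theta\colon D\to S^{(b-1)\Rt}$ such that
\[
(a_{(b-1)\Rt}\circ\varepsilon)\wedge a_\Xi=(\Theta\circ\pi)\wedge a_\Xi\qquad\text{in }\{Q_+,S^{(b-1)\Rt\oplus\Xi}\}^A .
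\]
\end{lem}

\begin{proof}
The map $(\varepsilon\wedge1)\circ\kappa\colon P_+\to S^{\Rt}$ factors through the equivariantly contractible interval $[-\infty,\infty]$. It is therefore homotopic to $P_+\to S^0\to S^{\Rt}$. By Lemma \ref{lem:euler}, the $\Rt$-suspension of the left side vanishes when composed with $\kappa$. So the left side equals $\mu\circ\pi$ for some
\[
\mu\in\{D,S^{(b-1)\Rt\oplus\Xi}\}^A\cong\{B_+,S^{b-1}\wedge S^{\Xi}\}^\Gamma .
\]
Since $\Gamma$ acts trivially on $B$, the tom Dieck splitting \cite[V.11]{LMS} identifies this group with
\[
\{B_+,S^{b-1}\}\oplus\{B_+,E\Gamma_+\wedge_\Gamma(S^{b-1}\wedge S^\Xi)\},
\]
where the first summand is included by smashing with $a_\Xi$. The second summand is zero, because $\dim B=2k-2<2n+b-1$. The first is $\{D,S^{(b-1)\Rt}\}^C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\lambda\in\tilde K_\Gamma(S^\Xi)$ be the Bott class. It is $J$-invariant, and $a_\Xi^*\lambda=(1-\zeta)^n$, which maps to $2^n$ in $R_k$. We write $K(-)$ for reduced non-equivariant $K^0$ of a spectrum. We also write $\pi^*$ for the composite $K(D)\to K_\Gamma(Q)\to R_k$. It commutes with $J^*$ and with $\psi^\ell$ for odd $\ell$.

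Suppose $b=1$. The class $\Theta^*1\in K(D)$ is $J$-invariant, and its Chern character lies in degree zero. So it equals $d+J^*d$ for a constant $d\in\Zl\subset K(B_+)$. Then $\pi^*\Theta^*1=\pm2d$. Lemma \ref{lem:theta} gives $(1\mp2d)2^n=0$ in $R_k$, which proves (1).

Now suppose $b=2$.

\emph{Step 1: a lift of the Euler class.} Define a finite $C$-spectrum $Z$ by the fibre sequence
\[
Z\xrightarrow{(\rho_0,\rho)}S^0\vee D\xrightarrow{(a_{\Rt},-\Theta)}S^{\Rt}.
\]
By Lemma \ref{lem:theta}, the map $(\varepsilon,\pi)\wedge a_\Xi$ lifts to a stable $A$-map $\Phi\colon Q_+\to Z\wedge S^\Xi$. For $\xi\in K(Z)$, let $\Phi^!\xi$ be the image in $R_k$ of $\Phi^*(\xi\lambda)\in K_\Gamma(Q)$. By construction,
\begin{equation}\label{eq:shriek}
\Phi^!(\rho_0^*1)=2^n,\qquad \Phi^!(\rho^*\eta)=2^n\pi^*\eta\quad\text{for }\eta\in K(D).
\end{equation}

The homomorphism $\Phi^!$ commutes with $J^*$. It also commutes with $\psi^3$ and $\psi^{-1}$. To see this, note that $Q$ is $\Gamma$-free, so as a $\Gamma$-map $\Phi$ is represented after suspension by trivial representations alone \cite[II.2]{LMS}. The operations $\psi^3$ and $\psi^{-1}$ are stable in 2-local $K$-theory. Finally,
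\[
\psi^3\lambda=(1+\zeta+\zeta^2)^n\lambda,\qquad\psi^{-1}\lambda=(-\zeta)^n\lambda,
\]
and both factors equal $1$ at $\zeta=-1$.

The fibre of $\rho$ is the fibre of $a_{\Rt}$, so there is a cofibre sequence
\begin{equation}\label{eq:Z}
C_+\longrightarrow Z\xrightarrow{\ \rho\ }D .
\end{equation}
Thus, non-equivariantly, $Z$ has cells only in even non-negative dimensions. In particular $Z\wedge S^\Xi$ is $(2n-1)$-connected, and $\Phi$ is $\Gamma$-null on the $(2n-1)$-skeleton of the free complex $Q$. By Lemma \ref{lem:KQ},
\begin{equation}\label{eq:filt}
\Phi^!K(Z)\subset(2,1-x)^nR_k .
\end{equation}

\emph{Step 2: a class on $Z$.} From \eqref{eq:Z} we get an exact sequence
\[
0\to K(D)\xrightarrow{\rho^*}K(Z)\to\Zl[C]\to0 .
\]
Both ends are free $\Zl[C]$-modules, so $K(Z)$ is free as well. The invariant element $\rho_0^*1$ is therefore a norm. Choose $\xi\in K(Z)$ with
\[
\xi+J^*\xi=\rho_0^*1 .
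\]
The map $\rho$ is an isomorphism on integral cohomology in positive degrees. So there is a unique $F\in K(D)\otimes\Q$ with $\rho^*\ch F=\ch\xi-\ch_0\xi$. The Chern character of $\rho_0^*1$ lies in degree zero, and so does that of $\xi-\rho^*F$. Hence
\begin{equation}\label{eq:F}
F+J^*F=0,\qquad(\psi^\ell-1)\xi=\rho^*(\psi^\ell-1)F\quad(\ell=3,-1).
\end{equation}
Since $\rho^*K(D)$ is a direct summand of $K(Z)$, the class $(\psi^\ell-1)F$ lies in $K(D)$.

\emph{Step 3: the denominators of $F$.} Adams' integrality theorem \cite{Ad1}, at the prime $2$, says the following. For a $K$-theory class on a $(2i-1)$-connected finite complex, $2^j\ch_{i+j}$ is the image of a cohomology class with $\Zl$ coefficients. Applied to an even suspension of $Z$, it shows that $2^j\ch_jF$ is 2-integral for every $j$.

Identify $K(B_+)\otimes\Q=\Q[x]/(1-x)^k$ with $H^*(B;\Q)$ by the Chern character, and put $v=(1-x)/2$. A generator of $H^2(B;\Z)$ corresponds to $\log x$, and
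\[
\tfrac12\log x=-\sum_{j\geq1}\frac{2^{j-1}}{j}\,v^j\in\Zl[[v]] .
\]
The same holds for $B'$. So the two components $F_1,F_2$ of $F$ are polynomials in $v$ of degree less than $k$ with coefficients in $\Zl$. Since $n\geq k$, the polynomials $2^nF_i(x)$ lie in $(2,1-x)^n\subset\Zl[x]$. This ideal is preserved by $x\mapsto-x$. Therefore $2^nF\in K(D)$, and
\begin{equation}\label{eq:corr}
\pi^*(2^nF)=\pm2^nF_1(x)\pm2^nF_2(-x)\in(2,1-x)^nR_k .
\end{equation}

\emph{Step 4: the polynomial $h$.} Put
\[
h=\Phi^!\xi-\pi^*(2^nF).
\]
By \eqref{eq:filt} and \eqref{eq:corr}, it is represented by an element of $(2,1-x)^n$. By \eqref{eq:shriek} and \eqref{eq:F}, we have $h+J^*h=2^n$, and for $\ell=3,-1$,
\[
(\psi^\ell-1)h=2^n\pi^*\big((\psi^\ell-1)F\big)-\pi^*\big((\psi^\ell-1)2^nF\big)=0 .
\]
So $h(x^3)=h(x^{-1})=h(x)$ in $R_k$, and $J^*h=h(-x^{-1})=h(-x)$. This proves (2). \qed

\subsection{Proof of Theorem \ref{thm:B}}

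For $\varphi\in\Zl[x]$ define
\[
\Lambda(\varphi)=\Res_{x=1}\frac{\varphi(x)\,dx}{(1-x^2)^k}\ \in\ \Q/\Zl .
\]
The residue of this form at infinity lies in $\Zl$, so $\Lambda(\varphi)$ is also minus the residue at $x=-1$. It follows that $\Lambda$ is well defined on $R_k$ and that $\Lambda(\varphi(-x))=\Lambda(\varphi(x))$. In the variable $v=(1-x)/2$,
\begin{equation}\label{eq:Lambda}
\Lambda(\varphi)=-2^{1-2k}\,[v^{k-1}]\,\frac{\varphi(1-2v)}{(1-v)^k},
\end{equation}
where $[v^j]$ extracts a coefficient.

\emph{Proof of (1).} Take $n=\lceil(m-1)/2\rceil$. By Proposition \ref{prop:key} and \eqref{eq:Lambda}, the number $2^{n+1-2k}\binom{2k-2}{k-1}$ lies in $\Zl$. The binomial coefficient has 2-adic valuation $s(k-1)$. Hence $m\geq2n\geq4k-2-2s(k-1)$.

\emph{Proof of (2).} Put $L=2^r$, $\nu=\lceil(m-2)/4\rceil$ and $n=2\nu$. We will show that
\begin{equation}\label{eq:nu}
\nu\geq L-r-1 .
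\end{equation}
This suffices, since then $m\geq4\nu-1\geq4L-4r-5$. We may assume $\nu<L$.

Let $h$ be given by Proposition \ref{prop:key}. Its two relations also hold in the quotient $R_{L+1}$ of $R_k$, and we now use $\Lambda$ with $L+1$ in place of $k$. Expand $h$ at $x=1$ in the local coordinate $w=1-x^2$:
\[
h=\sum_{j\geq0}h_jw^j,\qquad h_j\in\Q .
\]
For any $\varphi\in\Zl[x]$ and $j\leq L$ we have
\begin{equation}\label{eq:coef}
[w^j]\varphi\equiv-\Lambda(2xw^{L-j}\varphi)\pmod{\Zl}.
\end{equation}
We estimate the denominator of $h_L$ in two ways.

First multiply the relation $h(x)+h(-x)=2^n$ by $1+x$ and apply $\Lambda$. This gives $\Lambda((1+x)h)+\Lambda((1-x)h)=\Lambda(2^n(1+x))$, and so
\[
h_L\equiv-\Lambda(2xh)=\Lambda(2^n(1+x))-2\Lambda((1+x)h).
\]
By \eqref{eq:Lambda},
\[
\Lambda((1+x)\varphi)=-2^{-2L}\,[v^L]\,\frac{\varphi(1-2v)}{(1-v)^{L}} .
\]
For $\varphi=2^n$ this is $-2^{n-2L}\binom{2L-1}{L}$, and the binomial coefficient is odd because $L$ is a power of $2$. For $\varphi=h$ it lies in $2^{n-2L}\Zl$, because $h\in(2,1-x)^n\subset2^n\Zl[v]$. As $n<2L$, we conclude that
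\begin{equation}\label{eq:exact}
h_L\text{ has 2-adic valuation exactly }-2(L-\nu).
\end{equation}

For the second estimate, note that $w=4v(1-v)$, so $v\in\Z[[w/4]]$. Hence $h_j\in2^{n-2j}\Zl$, and $h_j$ is 2-integral for $j\leq\nu$. Work in $\Q[w]/(w^{L+1})$ and put
\[
H=\sum_{\nu<j\leq L}h_jw^j .
\]
The operation $\psi^3$ acts by the integral substitution $w\mapsto1-(1-w)^3$. Since $h(x^3)=h(x)$ in $R_{L+1}$, formula \eqref{eq:coef} shows that $(\psi^3-1)h$ has 2-integral coefficients. The same is then true of $(\psi^3-1)H$. In particular, $(\psi^3-1)H$ lies in the lattice
\[
\mathcal L=w^{\nu+1}\,\Zl[w/2]\subset\Q[w]/(w^{L+1}).
\]

Let $y=-\log(1-w)$. The series $y/w=\sum_{j\geq0}\frac{2^j}{j+1}(w/2)^j$ is a unit of $\Zl[[w/2]]$. So $\mathcal L$ has the basis $y^j/2^{j-\nu-1}$, for $\nu<j\leq L$. Since $\psi^3y=3y$, the operator $\psi^3-1$ is diagonal in this basis, with eigenvalues $3^j-1$. For $1\leq j\leq2^r$ these have 2-adic valuation at most $r+2$. Therefore $2^{r+2}H\in\mathcal L$, and $h_L$ has valuation at least $-(r+2)-(L-\nu-1)$.

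Comparing with \eqref{eq:exact}, we get $2(L-\nu)\leq r+1+L-\nu$. This is \eqref{eq:nu}. \qed

\section{Applications}\label{sec:app}

\subsection{Genus bounds}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $X\to M$ be the double cover branched along $\Sigma$. By \cite[Proposition 4.1]{Br} and its proof, $X$ is spin, $b_1(X)=0$, the covering involution is spin of odd type, and
\[
k=\frac{c^2-\sigma(M)}8,\qquad m=2b_2^+(M)+g-c^2=4+g-c^2 .
\]
The hypothesis says that $k>2^r$. Now apply Theorem \ref{thm:B}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
Let $d$ be the least odd positive integer with $d^2-1>2^{r+3}$, and take $c=(d,1)$. Then $c^2=(1+o(1))2^{r+3}$ as $r\to\infty$. Theorem \ref{thm:genus} gives
\[
g_{\min}(2c)\geq\left(\tfrac32-o(1)\right)c^2=\left(\tfrac38-o(1)\right)(2c)^2 .\qedhere
\]
\end{proof}

\begin{example}
For the class $(34,2)$ in $\CP^2\#\CP^2$ we have $c^2=290$ and $k=36$. Bryan's bound is $g\geq360$, and \cite{HLSX} applied to the double cover gives $g\geq361$. Theorem \ref{thm:genus} with $r=5$ gives $g\geq389$. The connected sum of algebraic curves has genus $528$.
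\end{example}

\subsection{Sharpness}\label{subsec:sharp}

\begin{example}
Let $\Z/2^p$ act on $S^4$ by rotations fixing a 2-sphere, and attach copies of $K3$ along a free orbit. The resulting action has odd type, with $k=2^p$, $m=3\cdot2^p$ and $m_i=3\cdot2^{p-i}$. It satisfies \eqref{eq:nondeg}, and $m-2k=2^p$. So Corollary \ref{cor:A} is an equality for $p=1,2$. For $p=2$, Theorem \ref{thm:A} is an equality as well, with the minimum attained by its second term.
\end{example}

\begin{example}
Let $p\geq2$. The proper map $\HH\to\operatorname{Im}\HH$ given by $\phi\mapsto\bar\phi\, i\phi$ defines a $G$-map $S^{\HH_1}\to S^{\tilde T}$ with $T=\R\oplus\zeta$. Enlarge $T$ by a sign line and the planes $\zeta,\zeta^2,\zeta^4,\dots,\zeta^{N/4}$. The result is a map as in Theorem \ref{thm:map} with $k=1$ and $m=2p+2$, and it satisfies \eqref{eq:nondeg}. So no constant larger than $2p$ in Corollary \ref{cor:A} follows from Theorem \ref{thm:map} alone. For $p\geq3$ we do not know whether a manifold attains equality.
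\end{example}

\begin{example}
The elliptic surface $E(2k)$ is spin, with signature $-16k$ and $b_2^+=4k-1$. In Weierstrass form it is a branched double cover of a rational ruled surface. The covering involution has odd type, and its quotient has $b_2^+=1$. Take the connected sum of $b$ such surfaces at fixed points. For any $k\geq b\geq1$ this gives an odd involution with
\[
b_2^+(X/\iota)=b,\qquad m=4k-b .
\]
Hence Theorem \ref{thm:B}(1) is within $2s(k-1)+1$ of the best possible bound for every $k$. Theorem \ref{thm:B}(2) is within $4r+7$ of it for $k=2^r+1$.
\end{example}

\begin{rem}
The last example suggests asking whether $m+b_2^+(X/\iota)\geq4k$ for every odd involution. Theorem \ref{thm:B} proves this up to $O(\log k)$ for $b=1$, and for $b=2$ when $k=2^r+1$. We have not proved it in general. For $b=2$ our argument gains nothing when $k$ is at or just below a power of $2$, and it does not apply when $b\geq3$. A general proof, applied to the involution exchanging the summands of $X\#X$, would give $m\geq\frac83k$ for all spin 4-manifolds.
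\end{rem}

\end{document}
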